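\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Limits of Rank-Dependent Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some school choice mechanisms raise a student's priority at the schools she ranks highly. Eguchi (2026) shows that if such a mechanism is strategy-proof, rank monotone, and stable under its modified priorities, then it always selects the student-proposing Deferred Acceptance (DA) matching for the original priorities. This paper gives a short proof from first principles. The proof takes a smallest counterexample and changes one student's report once. It needs only the Gale--Shapley theorem and the definition of DA. It does not use the rural hospital theorem, the impossibility of improving on DA by a strategy-proof mechanism, or the strategy-proofness of DA itself.
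\end{abstract}

\section{Introduction}

In the school choice model of \citet{as2003}, priorities are fixed before students report their preferences. Several systems in use, including the Boston mechanism and the Taiwan assignment mechanism \citep{dur2022}, instead favor students who place a school near the top of their lists. \citet{eguchi2026} asks whether any such policy can affect assignments without inviting manipulation, and proves that it cannot. Strategy-proofness, rank monotonicity, and stability under the modified priorities force the outcome of the student-proposing Deferred Acceptance mechanism ($DA^S$).

The original proof has three ingredients. A theorem of \citet{alva2019} supplies a student who is worse off than under $DA^S$. A recursion then builds a sequence of students, schools, and preference profiles, and checks that no student repeats. At each stage, the rural hospital theorem \citep{roth1986} keeps track of the $DA^S$ assignment.

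This paper proves the same theorem with none of these ingredients. Take a counterexample with the shortest preference lists, and a school whose admitted students differ between the two mechanisms. The student to examine is the highest-priority one whom exactly one mechanism admits there. Shortening her list once exposes a profitable misreport. The only background result is that $DA^S$ selects the student-optimal stable matching \citep{gale1962}, and I include its proof.

\paragraph{Related Literature.}
\citet{alcalde1994} characterize $DA^S$ by stability and strategy-proofness, and \citet{ayoade2023} obtain a characterization for a structured class of rank-dependent priorities. The closest result besides \citet{eguchi2026} is due to \citet{ekici2026}. They show that $DA^S$ is the only strategy-proof and individually rational rule with the first-choice stability of \citet{dur2018}, and they allow schools to have several seats. Eguchi's axioms imply first-choice stability, so the theorem also follows from their result, which I do not use. I have seen their statement but not the appendix that proves it, so I cannot compare the two arguments line by line or rule out overlap. Proposition~\ref{prop:two} below obtains their uniqueness conclusion from weaker hypotheses.

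Several devices in the proof are borrowed. Minimizing the number of acceptable options over all counterexamples comes from \citet{hirata2017}, who work with fully stable rules. That a student keeps her $DA^S$ school when she lists it alone is a classical step \citep{roth1982,hatfield2005}. It is used by \citet{eguchi2026} and studied in general by \citet{papai2026}. Treating a truncated list as the true preference is familiar from \citet{apr2009} and \citet{alva2019}. The simplification here comes from the choice of student, which lets these devices finish the proof in one step.

\paragraph{} Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} states the theorem and explains the argument. Section~\ref{sec:analysis} records which assumptions the argument uses, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}

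\subsection{Primitives}

The model is that of \citet{eguchi2026}. There are finite sets $I$ of students and $C$ of schools. School $c$ has $q_c$ seats and a strict original priority $\succ_c$ over $I$. Student $i$ may have any strict preference $P_i$ over $C\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. Write $R_i$ for the associated weak preference and $r_{ic}(P_i)$ for the position of $c$ in $P_i$. Student $i$ \emph{lists} $c$ if $c\,P_i\,\emptyset$, and her \emph{list} consists of these schools in order of preference.

A matching is a map $\mu:I\to C\cup\{\emptyset\}$ such that $\mu(c):=\{i:\mu(i)=c\}$ has at most $q_c$ members for each school $c$. A mechanism $\varphi=(\sigma,\psi)$ first computes modified priorities $\succ^*=\sigma(P,\succ)$ and then selects the matching $\varphi(P,\succ)=\psi(P,\succ^*)$. Student $i$'s assignment is $\varphi_i(P,\succ)$.

The mechanism $DA^S$ runs in rounds. Each student who is not being held applies to the best school on her list that has not rejected her, if one exists. Each school $c$ considers its new applicants together with the students it holds, keeps up to $q_c$ of them in order of priority, and rejects the others. When no student can apply, the held students are admitted.

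\subsection{Objectives}

\begin{definition}[Stability]
A matching $\mu$ is \emph{individually rational} if $\mu(i)\,R_i\,\emptyset$ for all $i$. It is \emph{stable} with respect to $(P,\succ)$ if, in addition, $c\,P_i\,\mu(i)$ implies that $|\mu(c)|=q_c$ and that no $j\in\mu(c)$ has $i\succ_c j$.
\end{definition}

The next three conditions are imposed at every $(P,\succ)$, with $\succ^*=\sigma(P,\succ)$.

\begin{definition}[Strategy-proofness]
For every student $i$ and report $P'_i$, we have $\varphi_i(P,\succ)\,R_i\,\varphi_i((P'_i,P_{-i}),\succ)$.
\end{definition}

\begin{definition}[Rank monotonicity]
If $i\succ_c j$ and $r_{ic}(P_i)\le r_{jc}(P_j)$, then $i\succ_c^* j$.
\end{definition}

\begin{definition}[RD stability]
The matching $\varphi(P,\succ)$ is stable with respect to $(P,\succ^*)$.
\end{definition}

Say that $c$ is \emph{closed to} $i$ under $\mu$ if $\mu(c)$ consists of $q_c$ students who all have higher \emph{original} priority at $c$ than $i$. Under a matching that is stable with respect to $(P,\succ)$, every school that a student prefers to her assignment is closed to her.

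\section{Uniqueness of the Student-Proposing DA}\label{sec:main}

\begin{theorem}[\citealp{eguchi2026}]\label{thm:main}
In every market $(I,C,(q_c)_{c\in C})$, if $\varphi$ is strategy-proof, rank monotone, and RD stable, then $\varphi(P,\succ)=DA^S(P,\succ)$ for all $P$ and $\succ$.
\end{theorem}

The proof is in Appendix~\ref{proof:main}, and the idea is as follows. Under either mechanism, a student who lists a single school is admitted unless that school is closed to her. Now suppose the mechanisms admit different students to some school, and consider the highest-priority student on whom they differ there. The school is closed to her under neither outcome, because one outcome has a seat for her and both admit the same students above her. She must therefore list at least two schools, so her list can be shortened.

In a smallest counterexample, the mechanisms agree once her list is shortened. If she prefers her $DA^S$ assignment, she can obtain it under $\varphi$ by listing it alone. If she prefers her $\varphi$ assignment, cutting her list just after it leaves her unmatched, so a student with that shorter list gains by extending it. Either way, $\varphi$ is manipulable.

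Conversely, $DA^S$ with unmodified priorities meets all three conditions, since it is stable and strategy-proof \citep{dubins1981,roth1982}. This fact is not used in the proof.

\section{Analysis of the Two Manipulations}\label{sec:analysis}

The proof invokes strategy-proofness for only two kinds of misreport. A \emph{singleton report} lists exactly one school. An \emph{extension} appends schools to the end of the true list. The other two axioms enter only through individual rationality and the following property:
\begin{equation}\tag{$*$}\label{eq:star}
\text{a student who lists only $c$ is assigned to $c$ unless $c$ is closed to her.}
\end{equation}

\begin{proposition}\label{prop:two}
Fix $\succ$. Suppose a mechanism is individually rational and satisfies \eqref{eq:star} at every preference profile. If no student ever gains from a singleton report or an extension, then the mechanism coincides with $DA^S$.
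\end{proposition}

The proof is in Appendix~\ref{proof:two}. Neither kind of misreport can be dropped from the statement, even for rank monotone and RD stable mechanisms.

\begin{example}
Let $I=\{1,2,3\}$, $C=\{a,b\}$, and $q_a=q_b=1$, with
\[
P_1:a,b\qquad P_2:b,a\qquad P_3:b,a\qquad\qquad \succ_a:2,3,1\qquad \succ_b:1,2,3.
\]
Here $DA^S$ gives $((1,b),(2,a),(3,\emptyset))$. Let $\mu'=((1,a),(2,b),(3,\emptyset))$.

The Boston mechanism selects $\mu'$. It is rank monotone and RD stable for the modification that orders students first by reported rank and then by original priority. No extension is profitable under it, because appended schools are reached only after every truly acceptable school has rejected the student.

Next, consider the mechanism that runs $DA^S$ after moving student $1$ to the top of $\succ_a$ at this one $(P,\succ)$, and modifies nothing elsewhere. It is RD stable, and it is rank monotone because only student $1$ ranks $a$ first. It also selects $\mu'$. No singleton report is profitable under it. Such a report leads to the ordinary $DA^S$ outcome, $DA^S$ is strategy-proof, and truthful reporting always yields at least the $DA^S$ assignment. However, if student $1$ truly lists only $a$, she is unmatched, and she obtains $a$ by appending $b$.
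\end{example}

The extensions to ties in \citet{eguchi2026} carry over as well. The derivation of \eqref{eq:star} below is unchanged if the modified priorities have ties. Corollary~1 of that paper, on weak original priorities, is Theorem~\ref{thm:main} applied to the priorities obtained after ties are broken.

\section{Conclusion}\label{sec:conclusion}

A rank monotone modification never demotes a student at a school she lists alone. Under RD stability, this protection already forces a strategy-proof mechanism to be $DA^S$. Seeing why takes one student, one shortened list, and the Gale--Shapley theorem.

\appendix
\section{Proofs}\label{app:proofs}

Throughout, fix $\succ$ and omit it from the notation. Unless it is called RD stability, stability refers to $\succ$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

I use the following classical fact, whose proof is recalled in Appendix~\ref{proof:gs}.

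\begin{lemma}[\citealp{gale1962}]\label{lem:gs}
The matching $DA^S(P)$ is stable at $P$, and every student weakly prefers it to every matching that is stable at $P$.
\end{lemma}

By RD stability, $\varphi$ is individually rational. It also satisfies \eqref{eq:star}. Indeed, suppose $i$ lists only $c$ and is not assigned to it. By RD stability, $c$ is full and admits no $j$ with $i\succ_c^*j$. Since $r_{ic}(P_i)=1$, rank monotonicity implies that it admits no $j$ with $i\succ_c j$.

Suppose that $\varphi\ne DA^S$. Among the profiles at which they differ, choose $P$ to minimize the total length of the students' lists. Let $\mu=DA^S(P)$ and $\nu=\varphi(P)$. Choose a school $c$ with $\mu(c)\neq\nu(c)$, and let $i$ be the $\succ_c$-highest student who belongs to exactly one of $\mu(c)$ and $\nu(c)$.

The two sets contain the same students above $i$, and there are fewer than $q_c$ of these because one of the sets also contains $i$. So $c$ is closed to $i$ under neither matching. By individual rationality, $i$ lists $c$. It follows that:
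\begin{enumerate}
\item[(a)] $\mu(i)\,R_i\,c$, by stability of $\mu$. In particular, $\mu(i)$ is a listed school.
\item[(b)] $i$ lists at least two schools. Otherwise (a) and \eqref{eq:star} would give $\mu(i)=c=\nu(i)$.
\end{enumerate}

Since $\mu(i)\ne\nu(i)$, there are two cases. In each, I give $i$ a preference $Q_i$ with a shorter list, ordering the unlisted schools arbitrarily. Minimality then gives $\varphi(Q)=DA^S(Q)$ at $Q=(Q_i,P_{-i})$.

\medskip\noindent\emph{Case 1: $\mu(i)\,P_i\,\nu(i)$.} Let $Q_i$ list only $\mu(i)$. This list is shorter by (b). The matching $\mu$ remains stable at $Q$, where it gives $i$ her first choice. By Lemma~\ref{lem:gs}, $\varphi_i(Q)=DA^S_i(Q)=\mu(i)$. So with true preference $P_i$, she gains by reporting $Q_i$.

\medskip\noindent\emph{Case 2: $\nu(i)\,P_i\,\mu(i)$.} Let $Q_i$ be her list cut off just after $\nu(i)$. This list is shorter because it omits $\mu(i)$, which is listed by (a). When $DA^S$ is run at $P$, school $\nu(i)$ rejects $i$. The run at $Q$ is identical up to that rejection, which exhausts her list. Hence $\varphi_i(Q)=DA^S_i(Q)=\emptyset$. So with true preference $Q_i$, she gains by reporting $P_i$ and receiving $\nu(i)$.

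\medskip\noindent Both cases contradict strategy-proofness.\footnote{A reader willing to use the strategy-proofness of $DA^S$ can merge the cases. Let $i$ list only the better of $\mu(i)$ and $\nu(i)$. By strategy-proofness, the mechanism that gave her this school still does, and the other still does not. By (b), this is a smaller counterexample.} \qed

\subsection{Proof of Proposition~\ref{prop:two}}\label{proof:two}

Once individual rationality and \eqref{eq:star} are established, the preceding proof makes no further use of rank monotonicity or RD stability. The profitable misreport is a singleton report in Case~1 and an extension in Case~2. \qed

\subsection{Proof of Lemma~\ref{lem:gs}}\label{proof:gs}

This is Gale and Shapley's argument. Students apply only to listed schools. A school that rejects $i$ holds a full set of students above her from then on, and every school that she prefers to her final assignment has rejected her. So $DA^S(P)$ is stable.

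Let $\eta$ be stable at $P$. It suffices to show that no student $i$ is ever rejected by $\eta(i)$. Otherwise, take the first round in which this happens, with $c=\eta(i)$ rejecting $i$. Then $c$ holds $q_c$ students above $i$, and one of them, $j$, is not in $\eta(c)$. Student $j$ applied to $c$ without having been rejected by $\eta(j)$, so $c\,P_j\,\eta(j)$. Since $j\succ_c i$ and $i\in\eta(c)$, this contradicts the stability of $\eta$. \qed

\end{document}
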